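\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\trdeg}{trdeg}

\numberwithin{equation}{section}

\title{Pure subrings of klt singularities via fibre powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhuang's theorem that pure subrings of klt type
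singularities are of klt type. It rests on resolution of singularities and
Kawamata--Viehweg vanishing, and uses neither the minimal model program nor
reduction modulo $p$.
\end{abstract}

\maketitle

\emph{All varieties are integral and defined over an algebraically closed field
$\bk$ of characteristic zero.}

\section{Introduction}

A morphism $\Spec B\to\Spec A$ is called pure if $A\to B$ remains injective after
tensoring with any $A$-module. This holds, for instance, when $A$ is a direct
summand of the $A$-module $B$. In this note we give a new proof of the following
theorem of Zhuang \cite[Theorem 1.1]{Zhu24}.

\begin{thm}\label{thm:main}
If $f\colon Y\to X$ is a pure morphism of affine varieties and $Y$ is of klt
type\footnote{That is, $Y$ is normal and $(Y,\Delta)$ is klt for some effective
$\bQ$-divisor $\Delta$. Asking for $\Delta$ only locally gives the same notion;
see Remark \ref{rem:local}.}, then $X$ is of klt type.
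\end{thm}

The invariants of a reductive group form a finitely generated direct summand, so
the theorem contains the following result of Braun, Greb, Langlois and Moraga
\cite{BGLM24}.

\begin{cor}
The quotient of an affine variety of klt type by a reductive group is of klt type.
\end{cor}

The case where $X$ and $Y$ are $\bQ$-Gorenstein goes back to Schoutens
\cite{Sch05}. Zhuang's proof applies \cite{BCHM} on $Y$ to show that the
anticanonical algebra of $X$ is finitely generated. It then reduces, through small
modifications and index one covers, to Boutot's theorem on rational singularities
\cite{Bou87}. Takagi and Yamaguchi \cite{TY} extended the theorem to pairs, using
ultraproducts together with finite generation. Recently Ajit and Apsley
\cite[Theorem 4.5]{AA26} found a proof that avoids the minimal model program. They
reduce modulo $p$ and adapt their study of the $F$-signature, which is based on
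Hasse--Schmidt operators and Cartier maps.

We construct the boundary on $X$ directly. Let $Z$ be the main component of the
$(N+1)$-fold fibre power of $Y$ over $X$. Formally
$K_Z=\sum_{i=0}^N p_i^*K_Y-NK_X$. Hence a top form on $Z$ that vanishes along the
pullbacks of $K_Y+\Delta$ restricts, on the diagonal, to a section of the pullback
of $-NK_X$. The klt condition on $Y$ provides many such forms, and purity turns
them into sections of $-NK_X$. A general one defines a klt boundary. The vanishing
theorem enters only through the short Lemma \ref{lem:ext}, and the admissible
values of $N$ are explicit (Remark \ref{rem:index}).

The closest earlier argument is that of \cite{AA26}. Like ours, it fixes an integer
by perturbing the klt pair on $Y$, examines one divisor over $X$ at a time, and
applies purity to a finitely generated submodule. Here fibre powers take the place
of Frobenius. Their use is Viehweg's trick \cite{Vie83}, and restriction to a
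diagonal is familiar from the proof of subadditivity \cite{DEL00}. Lemmas
\ref{lem:log}--\ref{lem:ext} are versions of known results, which we credit below
and prove for completeness.

\section{Proof}

\subsection{Forms and valuations}

A \emph{form} on a variety, or on its function field, means a rational differential
form of top degree. For a tuple $z=(z_1,\dots,z_m)$ we write
$dz=dz_1\wedge\dots\wedge dz_m$ and $d\log z=dz/(z_1\cdots z_m)$. For a divisorial
valuation $w=c\cdot\ord_E$, where $c>0$, and a form $\theta$, set
\[
a_w(\theta)=c\,(1+\ord_E\theta).
\]
For the trivial valuation set $a_w(\theta)=0$. In both cases
$a_w(g\theta)=w(g)+a_w(\theta)$. If $(W,\Delta)$ is a pair and $K_W=\dv\theta$,
then the log discrepancy of $w$ is $a_w(\theta)-w(K_W+\Delta)$.

Call a transcendence basis \emph{adapted} to a divisorial valuation $w$ if one
member has nonzero value and the others are units with algebraically independent
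residues. Every basis is adapted to the trivial valuation. The next lemma is
standard; see \cite{Tem16} for this point of view on log discrepancies.

\begin{lem}\label{lem:log}
Let $w$ be a divisorial valuation of a function field $F$ over $\bk$.
\begin{enumerate}
\item Every transcendence basis $z$ satisfies $a_w(d\log z)\ge0$, with equality if
$z$ is adapted to $w$.
\item The restriction $w'$ of $w$ to a subfield $F'\supseteq\bk$ is divisorial or
trivial. Any basis of $F'$ adapted to $w'$ extends to a basis of $F$ adapted to $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z_i=\pi^{k_i}u_i$ with $\pi$ a uniformizer and $u_i$ units. Then
$d\log z_i=k_i\,d\pi/\pi+du_i/u_i$, so $d\log z$ has at most a simple pole. If $z$
is adapted, say with $k_1\ne0$, the residue is
$k_1\,d\log(\bar z_2,\dots,\bar z_m)\neq0$. This gives (1).

The residue fields satisfy $\trdeg\kappa(w)/\kappa(w')\le\trdeg F/F'$, so
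$\trdeg\kappa(w')\ge\trdeg F'-1$. By Zariski's lemma \cite[Lemma 2.45]{KM98}, a
nontrivial discrete valuation with this property is divisorial. To extend an adapted
basis, add lifts of a transcendence basis of $\kappa(w)/\kappa(w')$ and, if $w'$ is
trivial, one element of nonzero value.
\end{proof}

\subsection{A criterion for klt type}

The following is due to de Fernex and Hacon \cite{dFH09}. It allows us to treat the
divisors over $X$ separately.

\begin{lem}\label{lem:crit}
Let $X$ be a normal affine variety, $\eta$ a nonzero form on $X$, and
$K_X=\dv\eta$. Let $N\ge2$, and let $I$ be a nonzero submodule of
$H^0(X,-NK_X)=\{s\in\bk(X):\dv s\ge NK_X\}$. Suppose that for every $v=\ord_E$, with
$E$ a prime divisor over $X$, some $s\in I$ satisfies $v(s)<Na_v(\eta)$. Then there
is $s\in I$ such that $\Gamma=\frac1N\dv s-K_X$ is effective and $(X,\Gamma)$ is klt.
\end{lem}

\begin{proof}
Take a resolution $X'\to X$ such that $I\cO_{X'}=\cO_{X'}(-G)$ and such that $G$ and
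$K_{X'}=\dv_{X'}\eta$ are supported on one snc divisor. By hypothesis, the
coefficients of $\frac1NG-K_{X'}$ are less than $1$. Let $s$ be a general
$\bk$-linear combination of generators of $I$. By Bertini's theorem
$\dv_{X'}s=G+H$, with $H$ smooth and transverse to that snc divisor. The crepant
pullback of $\Gamma$ is $\frac1N(G+H)-K_{X'}$, which has snc support and
coefficients less than $1$.
\end{proof}

\subsection{Extension of forms}

Let $W$ be an affine variety, not necessarily normal, and let $D$ be a $\bQ$-Cartier
$\bQ$-divisor on $W$. Choose a projective resolution $\mu\colon W'\to W$ such that
$\mu^*D$ has snc support. The \emph{multiplier module} (cf.\ \cite{Bli04}) is
\[
\cJ(W,D)=H^0\big(W',\omega_{W'}(-\lfloor\mu^*D\rfloor)\big).
\]
It consists of the forms $\theta$ with $a_w(\theta)>w(D)$ for $w=\ord_P$ and all
prime divisors $P\subset W'$. Since $(W',\{\mu^*D\})$ is klt, the same inequality
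then holds for every divisorial $w$ centred on $W$. So $\cJ(W,D)$ does not depend on
$\mu$. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM87}, applied
to the $\mu$-nef and $\mu$-big divisor $-\mu^*D$, says that
\begin{equation}\label{eq:KV}
H^1\big(W',\omega_{W'}(-\lfloor\mu^*D\rfloor)\big)=0.
\end{equation}

The next lemma is the restriction theorem for multiplier modules, an algebraic form
of the Ohsawa--Takegoshi theorem. The proof is the usual one, as in
\cite[Theorem 9.5.1]{Laz04}.

\begin{lem}\label{lem:ext}
Let $V\subseteq W$ be a closed subvariety whose generic point is a smooth point of
$W$ outside $\Supp D$. Suppose that $h=(h_1,\dots,h_c)$ is a tuple in $\cO(W)$ that
forms a regular system of parameters at this point. For a form
$\Theta=dh\wedge\Theta'$ with $\Theta'$ regular there, put
$\res\Theta=\Theta'|_V$. Then
\[
\cJ(V,D|_V)\subseteq\res\cJ(W,D).
\]
\end{lem}

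\begin{proof}
Passing through the component of $\{h_1=0\}$ that contains $V$, we reduce by
induction to $c=1$. Choose $\mu$ so that $\mu^*D$ and the strict transform $S$ of
$V$ are supported on one snc divisor. Put
$\mathcal L=\omega_{W'}(-\lfloor\mu^*D\rfloor)$. The Poincar\'e residue gives an
exact sequence
\[
0\to\mathcal L\to\mathcal L(S)\to\omega_S(-\lfloor\mu^*D|_S\rfloor)\to0.
\]
By \eqref{eq:KV}, each $\theta\in\cJ(V,D|_V)$ lifts to some
$\Psi\in H^0(\mathcal L(S))$. As $h_1$ is regular and vanishes on $S$, we have
$h_1\Psi\in H^0(\mathcal L)=\cJ(W,D)$, and $\res(h_1\Psi)=\theta$.
\end{proof}

\subsection{The fibre power}\label{ss:power}

Let $f\colon Y=\Spec B\to X=\Spec A$ be a dominant morphism of normal affine
varieties, and let $(Y,\Delta)$ be klt with $\Delta\ge0$. Purity is not needed in
this subsection. Choose $x=(x_1,\dots,x_n)$ in $A$ and $y=(y_1,\dots,y_e)$ in $B$
such that $x$ and $(x,y)$ are transcendence bases of $\bk(X)$ and $\bk(Y)$. Set
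\[
K_X=\dv(dx),\qquad \omega=dx\wedge dy,\qquad D=\dv\omega+\Delta .
\]
The divisor $D$ is effective and $\bQ$-Cartier. Fix $N\ge2$ so large that
$(Y,\Delta+\frac1ND)$ is klt. This means that
\begin{equation}\label{eq:N}
\tfrac{N}{N+1}\,a_w(\omega)>w(D)\quad\text{for every divisorial $w$ centred on $Y$.}
\end{equation}

Let $Y^\circ\subseteq f^{-1}(X_\reg)\setminus\Supp D$ be a dense open set on which
$(f,y)\colon Y\to X\times\bA^e$ is \'etale. The $(N+1)$-fold fibre power of
$Y^\circ$ over $X$ is \'etale over $X_\reg\times\bA^{e(N+1)}$, hence smooth. Let
$Z^\circ$ be its connected component containing the diagonal, and let $Z$ be the
closure of $Z^\circ$ in $Y^{N+1}$. Then $Z$ is an affine variety over $X$. It comes
with dominant projections $p_0,\dots,p_N\colon Z\to Y$ and a diagonal
$\delta\colon Y\to Z$, all of which are morphisms over $X$. A superscript $(i)$
denotes pullback from the $i$-th factor. Define
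\begin{gather*}
\omega_Z=dx\wedge dy^{(0)}\wedge\dots\wedge dy^{(N)},\qquad
D_Z=D^{(0)}+\dots+D^{(N)},\\
\fb=\{b\in\bk(Z): b\,\omega_Z\in\cJ(Z,D_Z)\}.
\end{gather*}
We bound $\fb$ from above and from below, each time by Lemma \ref{lem:ext}.

\begin{lem}\label{lem:upper}
Let $U\subseteq X_\reg$ be an affine open set with \'etale coordinates $x'$, and let
$Z_U$ be its preimage in $Z$. Then $\fb\subseteq(dx/dx')^N\,\cO(Z_U)$.
\end{lem}

\begin{proof}
On the normal variety $W=f^{-1}(U)^{N+1}$ consider
$\Omega=\omega^{(0)}\wedge\dots\wedge\omega^{(N)}$ and $D_W=\sum_iD^{(i)}$. Since
$\Delta\ge0$, we have $\lfloor D_W\rfloor\ge\dv\Omega$. Therefore
$\cJ(W,D_W)\subseteq\cO(W)\,\Omega$.

Apply Lemma \ref{lem:ext} to $Z_U\subseteq W$ and the $nN$ functions
$x_j'^{(i)}-x_j'^{(0)}$, where $1\le i\le N$ and $1\le j\le n$. Its hypotheses hold
because $Z_U$ has codimension $nN$ and the $x'^{(i)},y^{(i)}$ are coordinates on $W$
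at the generic point of $Z_U$. From $\omega=(dx/dx')\,dx'\wedge dy$ we get
\[
\res\Omega=\pm(dx/dx')^{N+1}\,dx'\wedge dy^{(0)}\wedge\dots\wedge dy^{(N)}
=\pm(dx/dx')^N\omega_Z .
\]
Thus $\cJ(Z,D_Z)\subseteq\cJ(Z_U,D_Z)\subseteq(dx/dx')^N\cO(Z_U)\,\omega_Z$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $E$ be a prime divisor over $X$, let $v=\ord_E$, and let $\cO_v$ be its
valuation ring. Then $\cO_v\cdot\fb$ contains an element $r\in\bk(X)$ with
$v(r)<Na_v(dx)$.
\end{lem}

\begin{proof}
Choose a birational morphism $T\to X$ from a smooth affine variety with \'etale
coordinates $t=(t_1,\dots,t_n)$ such that $E=\{t_1=0\}$. Then $t$ is adapted to $v$.
Write $dx=u\,d\log t$, so that $v(u)=a_v(dx)$. We will show that
$r=u^N/(t_1\cdots t_n)$ works. Note that $v(r)=Na_v(dx)-1$.

We first claim that every divisorial valuation $w$ of $\bk(Z)$ that is centred on
$Z$ and nonnegative on $\cO_v$ satisfies
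\begin{equation}\label{eq:key}
a_w(u^{N-1}\omega_Z)>w(D_Z).
\end{equation}
The restriction of $w$ to $\bk(X)$ is a nonnegative multiple of $v$, so $t$ is
adapted to it. Let $w_i$ be the restriction of $w$ to $\bk(Y)$ along $p_i$. By Lemma
\ref{lem:log} there is a basis $(t,z_i)$ of $\bk(Y)$ adapted to $w_i$, where $z_i$
is an $e$-tuple. Writing $\omega=g_i\,d\log(t,z_i)$, we have
$w_i(g_i)=a_{w_i}(\omega)$. As relative forms over $\bk(X)$ we have
$dy=(g_i/u)\,d\log z_i$, and so
\[
u^{N-1}\omega_Z=u^{-1}\,g_0^{(0)}\cdots g_N^{(N)}\;
d\log\big(t,z_0^{(0)},\dots,z_N^{(N)}\big).
\]
Also $\omega=u\,y_1\cdots y_e\,d\log(t,y)$ with $y_j\in B$, which gives
$a_{w_i}(\omega)\ge w(u)$ for each $i$. By Lemma \ref{lem:log}(1) and \eqref{eq:N},
\[
a_w(u^{N-1}\omega_Z)\ \ge\ \sum_{i=0}^Na_{w_i}(\omega)-w(u)
\ \ge\ \frac{N}{N+1}\sum_{i=0}^Na_{w_i}(\omega)
\ \ge\ \sum_{i=0}^Nw_i(D)=w(D_Z).
\]
The last inequality is strict unless all $w_i$ are trivial. In that case
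$w(u)=w(D_Z)=0$, and $w$ is centred on the smooth variety $Z^\circ$, where
$\omega_Z$ is regular. So \eqref{eq:key} holds in that case too.

Now let $V\subseteq Z\times T$ be the closure of the graph of
$Z\dashrightarrow T$. It is birational to $Z$, and we keep the name $D_Z$ for the
pullbacks of $D_Z$. On a log resolution of $(V,D_Z)$ only finitely many prime
divisors violate \eqref{eq:key}. By the claim, none of them dominates $T$ or $E$.
After shrinking $T$ around the generic point of $E$, we therefore have
$u^{N-1}\omega_Z\in\cJ(V,D_Z)$.

Apply Lemma \ref{lem:ext} to $V\subseteq Z\times T$ and the $n$ functions
$x_j\otimes1-1\otimes x_j$. Its hypotheses hold because $V$ has codimension $n$ and
$x$ is a system of coordinates at the generic point of $T$. Since $T$ is smooth,
$\cJ(Z\times T,D_Z)=(\fb\otimes_\bk\cO(T))\,\omega_Z\wedge dt$. Moreover
$\res(\omega_Z\wedge dt)=\pm(dt/dx)\,\omega_Z$. Hence
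\[
u^{N-1}\in(dt/dx)\,\cO(T)\cdot\fb=(t_1\cdots t_n/u)\,\cO(T)\cdot\fb ,
\]
that is, $r\in\cO(T)\cdot\fb\subseteq\cO_v\cdot\fb$.
\end{proof}

\subsection{End of the proof}

We use the following property of a pure extension $A\subseteq B$ with $A$ Noetherian
\cite[Corollary 5.3]{HR76}: every finitely generated $A$-submodule $M\subseteq B$
containing $A$ admits an $A$-linear retraction $M\to A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X=\Spec A$ and $Y=\Spec B$. Purity gives $A\subseteq B$ and $aB\cap A=aA$ for
all $a\in A$. Hence $A=B\cap\bk(X)$ is normal, and \S\ref{ss:power} applies. We
check the hypothesis of Lemma \ref{lem:crit} for $\eta=dx$ and $I=H^0(X,-NK_X)$.

Let $v=\ord_E$ be given. By Lemma \ref{lem:lower} there is a finite sum
\[
r=\sum_jq_jb_j,\qquad q_j\in\cO_v,\quad b_j\in\fb,
\]
with $r\in\bk(X)$ and $v(r)<Na_v(dx)$. Cover $X_\reg$ by finitely many affine open
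sets $U$ with \'etale coordinates $x_U$. By Lemma \ref{lem:upper}, the $b_j$ lie in
$\cO(Z)\otimes_A\bk(X)$, so they can be restricted to the diagonal. Their
restrictions $\beta_j=\delta^*b_j$ satisfy $r=\sum_jq_j\beta_j$ and
\[
\beta_j\in(dx/dx_U)^N\,\cO(U)\cdot B\qquad\text{for all $j$ and $U$.}
\]
These finitely many conditions remain true with $B$ replaced by a suitable finitely
generated $A$-submodule $M$ containing $A$. Take a retraction $\phi\colon M\to A$,
extend it $\bk(X)$-linearly, and put $s_j=\phi(\beta_j)\in\bk(X)$. Then
$s_j\in(dx/dx_U)^N\cO(U)$ for every $U$, which says that $s_j\in H^0(X,-NK_X)$.
Finally $r=\phi(r)=\sum_jq_js_j$, so some $j$ satisfies
$v(s_j)\le v(r)<Na_v(dx)$. By Lemma \ref{lem:crit}, $X$ is of klt type.
\end{proof}

\subsection{Further remarks}

\begin{rem}\label{rem:index}
The proof controls the index of the boundary. For every $N\ge2$ such that
$(Y,\Delta+\frac1ND)$ is klt, it produces an effective $\Gamma$ with $(X,\Gamma)$
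klt and $N(K_X+\Gamma)$ principal.
\end{rem}

\begin{rem}\label{rem:local}
Suppose that a normal affine variety $Y$ is only known to be of klt type locally.
Then there are an integer $N\ge2$ and a finite affine open cover by klt pairs
$(Y_i,\Delta_i)$ with $\Delta_i\ge0$ and $N(K_{Y_i}+\Delta_i)=\dv s_i$, where
$K_Y=\dv\eta$. Each $s_i$ lies in $\cO(Y_i)\cdot H^0(Y,-NK_Y)$ and satisfies
$v(s_i)<Na_v(\eta)$ for all divisorial $v$ centred on $Y_i$. So Lemma \ref{lem:crit}
gives a global klt boundary on $Y$.
\end{rem}

\begin{rem}
A small change recovers the klt case of the theorem for pairs in \cite{TY}. Let
$\Gamma_0$ be an effective $\bQ$-divisor on $X$ with $\Delta\ge f^*\Gamma_0$ over
$X_\reg$. Take $N$ with $N\Gamma_0$ integral, and take the sets $U$ small enough
that $N\Gamma_0|_U=\dv\gamma$. In the proof of Lemma \ref{lem:upper}, replace $D_W$
by
\[
D_W+(N+1)(f^*\Gamma_0)^{(0)}-\sum_i(f^*\Gamma_0)^{(i)}.
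\]
This divisor has the same restriction to $Z_U$ and is at least
$\dv(\gamma^{(0)}\Omega)$. Hence $\fb\subseteq\gamma\,(dx/dx')^N\cO(Z_U)$, and the
$s_j$ lie in $I=H^0(X,-N(K_X+\Gamma_0))$. Lemma \ref{lem:crit} then yields a klt
boundary $\Gamma\ge\Gamma_0$.
\end{rem}

The method does not reach the log canonical analogue asked for in \cite{Zhu24}. The
divisor $D$ may contain a log canonical centre of $(Y,\Delta)$, and then no $N$
satisfies even the non-strict form of \eqref{eq:N}.

\end{document}
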